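# Second order asymptotics of analytic torsion for principal congruence subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the error in the approximation of $L^2$-torsion by the analytic torsion of principal congruence subgroups of level $N$. For every reductive group we give an unconditional asymptotic expansion in $N$, with an explicit remainder. For special orthogonal and simply connected almost simple groups of deficiency one we obtain the second order term without assuming a large spectral gap. For an isotropic rational quadratic form of signature $(p,q)$, with $pq$ odd and $p+q\ge 8$, the normalized error has exact order $N^{-(p+q-2)}\log N$ for every strongly acyclic irreducible representation.

## 1. Introduction

Bergeron and Venkatesh [BV] proved exponential growth of torsion in the cohomology of certain cocompact arithmetic groups by showing that analytic torsion approximates $L^2$-torsion. This paper concerns the size of the error in that approximation.

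### 1.1. The approximation problem

Let $G\subset \mathrm{GL}_n$ be a connected reductive group over $\mathbb Q$. Let $K$ be a maximal compact subgroup of $G(\mathbb R)^1$, with Cartan involution $\theta$. The *deficiency* of $G$ is $\delta(G)=\operatorname{rank}G(\mathbb R)^1-\operatorname{rank}K$. For $N\ge3$, let $K(N)\subset G(\mathbb A_f)$ be the principal congruence subgroup of level $N$, and let $X(N)$ be the associated locally symmetric manifold.

Let $\tau$ be an irreducible finite-dimensional representation of $G(\mathbb R)^1$. It is *strongly acyclic* if its highest weight is not fixed by $\theta$. For such $\tau$, let $T_{X(N)}(\tau)$ be the analytic torsion of Matz and Müller [MM2], and let $T^{(2)}_{X(N)}(\tau)$ be the $L^2$-torsion. Put
$$E(N)=\frac{\log T_{X(N)}(\tau)-\log T^{(2)}_{X(N)}(\tau)}{\operatorname{vol}X(N)}.$$

The convergence $E(N)\to0$ was proved in [BV] for compact quotients, in [MP] for hyperbolic manifolds and in [MM1] for $\mathrm{SL}_n$. A conditional result for general groups is in [MM2]. Berland, first for $\mathrm{SL}_n$ [Be1] and then in general [Be2, Theorems 1.2 and 9.2], obtained the rate
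$$E(N)=O\big(N^{-k(G)}(\log N)^a\big).\tag{1.1}$$
Here $2k(G)$ is the least dimension of the class of a nontrivial rational unipotent element. His theorem has three hypotheses:

1. $G$ has the properties (TWN) and (BD) of [FLM].
2. Arthur's global coefficients satisfy a conjectural bound, or the prime divisors of $N$ are fixed.
3. $\tau$ is $\lambda$-strongly acyclic (see Section 2) for a sufficiently large $\lambda$.

### 1.2. Results on analytic torsion

Suppose that $G$ is almost $\mathbb Q$-simple and $\delta(G)=1$. Then $G$ is isogenous to $\operatorname{Res}_{F/\mathbb Q}H$ with $H$ absolutely almost simple, and exactly one simple factor of $\operatorname{Lie}G(\mathbb R)$ has nonzero deficiency. The following table lists the possibilities and defines an integer $\kappa$.

| type of $H$ | factor of deficiency one | $\kappa$ |
|---|---|---|
| $A_1$ | $\mathfrak{sl}_2(\mathbb C)$ | $[F:\mathbb Q]$ |
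| $A_2$ | $\mathfrak{sl}_3(\mathbb R)$ | $2[F:\mathbb Q]$ |
| $D_m$, $m\ge3$ | $\mathfrak{so}(p,q)$, $p+q=2m$, $pq$ odd | $(2m-2)[F:\mathbb Q]$ |

In type $D_m$ we say that $\tau$ has *half-spin type* if its highest weight on $\mathfrak{so}(p,q)$ has last coordinate $\pm\frac12$. No representation of a special orthogonal group has this type.

**Theorem 1.1.** *Let $G$ be almost $\mathbb Q$-simple with $\delta(G)=1$. Assume that $G$ is simply connected or is the special orthogonal group of a rational quadratic form. Let $\tau$ be any strongly acyclic irreducible representation not of half-spin type. Then there are periodic functions $a$ and $b$ such that*
$$E(N)=\frac{b(N)\log N+a(N)}{N^{\kappa}}+O\big(N^{-\kappa-1/4}\big).$$
*If $G$ is isogenous over $\mathbb Q$ to $\mathrm{SL}_4$, a further term $a'(N)N^{-3}$, with $a'$ periodic, must be allowed.*

*If $G$ is isogenous over $\mathbb Q$ to $\mathrm{SL}_3$ or to the special orthogonal group of an isotropic rational form, then $b(N)\ne0$ for every $N$. Otherwise $b=0$.*

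None of the hypotheses 1–3 is needed. For isotropic $G$ one has $\kappa\ge k(G)$. Indeed, $H$ then contains a rational long root element, unless it belongs to a quadratic form of Witt index one, where $\kappa=k(G)$.

The inequality can be strict. For rational forms of Witt index at least two in $2m\ge8$ variables, (1.1) has exponent $2m-3$, whereas the true order of $E(N)$ is $N^{-(2m-2)}\log N$. For $\mathrm{SO}(n,1)$ with $n\ge5$ odd, the true exponent is $n-1$, in place of the $n-2$ of [Be2].

Our second theorem covers all reductive groups. Let $\beta=2/\max|\chi|$, where $\chi$ runs over the weights of $G\subset\mathrm{GL}_n$.

**Theorem 1.2.** *Let $G$ be any connected reductive group over $\mathbb Q$, and let $\tau$ be $\lambda$-strongly acyclic for some $\lambda>0$.*

*(a) There are a constant $C$ and polynomials $P_d$, with coefficients periodic in $N$, such that*
$$E(N)=\sum_{k(G)\le d<\beta\sqrt\lambda}\frac{P_d(\log N)}{N^{d}}+O\big(N^{-\beta\sqrt\lambda}(\log N)^C\big).$$
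*The degree of $P_{k(G)}$ is at most one. In particular (1.1) holds with $a=1$ whenever $\beta\sqrt\lambda>k(G)$.*

*(b) If $\delta(G)\ge2$, then $T_{X(N)}(\tau)=1$ for all $N\ge3$.*

*(c) Let $G$ be almost $\mathbb Q$-simple with $\delta(G)=1$. If $\beta\sqrt\lambda>\kappa+\frac14$, the conclusions of Theorem 1.1 hold. If $F$ has at least three archimedean places, all $P_d$ vanish.*

Two questions remain open. For $\tau$ of half-spin type we have only Theorem 1.2. When $b=0$, we do not determine the exact order of $E(N)$.

### 1.3. Results on torsion cohomology

Let $F$ have $r_1>0$ real places and an odd number $r_2$ of complex places, with $r_1+r_2>2$. Let $\varrho$ be a $\mathbb Q$-rational representation of $\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_2$ whose irreducible complex constituents are strongly acyclic. Let $L_\varrho$ be an invariant lattice, and assume that $H^*(\Gamma(N),L_\varrho)$ is finite for the principal congruence subgroups $\Gamma(N)\subset\mathrm{SL}_2(\mathcal O_F)$. Put
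$$\mathcal R(N)=\tfrac12\sum_i(-1)^{i+1}\log|H^i(\Gamma(N),L_\varrho)|.$$
The following sharpens [Be2, Theorem 1.3 and Corollary 1.4].

**Corollary 1.3.** *If $r_2>1$, then $\mathcal R(N)=0$. If $r_2=1$, then*
$$\mathcal R(N)-\log T^{(2)}_{X(N)}(\varrho)=O\big(\operatorname{vol}X(N)\,N^{-[F:\mathbb Q]-1/4}\big).$$
*This difference tends to zero if the constituents are $\lambda$-strongly acyclic with $\beta\sqrt\lambda>3[F:\mathbb Q]$.*

### 1.4. Outline of the paper

We follow [Be1, Be2] in cutting off the test function at a radius comparable to $\log N$. Section 2 does this with the wave equation, as in [CGT]. It also proves a vanishing lemma, based on an observation of Moscovici and Stanton [MS].

Section 3 replaces (TWN) and (BD) by a positivity argument. This uses the truncation estimate of Finis and Lapid [FL] and Arthur's interpolation in the truncation parameter [A1].

Section 4 avoids bounds on global coefficients by the substitution $u\mapsto u^N$. For related homogeneity arguments see [A3, §10] and [Ch]. For a fixed test function, the exponent $k(G)$ already occurs in [FLM, Proposition 3.8]. Section 5 computes the first coefficients, using Bouaziz's theorem in the manner of [CR].

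Sections 6–8 remove the large spectral gap. We bound the contribution of each conjugacy class and count the classes that contribute, in the spirit of Sarnak and Xue [SX]. Uniform bounds on orbital integrals such as those of [ST] lose a power of the prime, which we cannot afford. We use a Crofton-type inequality instead (compare [Oe]). Section 9 proves Corollary 1.3.

## 2. Preliminaries

Implied constants and the letter $C$ may depend on $G\subset \mathrm{GL}_n$, $\tau$, $\lambda$ and $\varepsilon$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Lie algebra of $G(\mathbb R)^1$. The metric and the Casimir element $\Omega$ come from an invariant form which is a multiple of the Killing form on $[\mathfrak g,\mathfrak g]$. Let $B(R)$ be the set of elements moving the base point by at most $R$. Let $\Xi$ be Harish-Chandra's spherical function.

### 2.1. Elements of level $N$

An element of $G(\mathbb Q)$ *has level $N$* if its eigenvalues are algebraic units congruent to $1$ modulo $N$. Only such elements have conjugates in $K(N)$, and the property passes to every representation.

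No root of unity other than $1$ is congruent to $1$ modulo $N\ge3$. Hence the semisimple part $\sigma$ of such an element generates a Zariski dense subgroup of a torus, and $G_\sigma$ is a Levi subgroup over $\overline{\mathbb Q}$.

Let $a(\sigma)\in\mathfrak g$ be the logarithm of the hyperbolic part of $\sigma$. A class with semisimple part $\sigma$ meets $B(R)$ only if $|a(\sigma)|\le R$. If $z\ne1$ is an eigenvalue, then $z+z^{-1}-2$ is a nonzero algebraic integer divisible by $N^2$. So some conjugate of $z^{\pm1}$ has absolute value $\gg N^2$, and
$$|a(\sigma)|\ge\beta\log N-C\qquad(\sigma\ne1).\tag{2.1}$$

### 2.2. The spectral gap

The Laplacian on $\tau$-valued $p$-forms is $\Delta_p=\tau(\Omega)-\Omega$. Following [Be1], we call $\tau$ *$\lambda$-strongly acyclic* if $\tau(\Omega)-\pi(\Omega)\ge\lambda$ for every irreducible unitary $\pi$ with $(\pi\otimes\Lambda^*\mathfrak p^*\otimes\tau)^K\neq0$. Then $\Delta_p\ge\lambda$, both on the symmetric space and on $X(N)$.

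Choose a $\theta$-stable positive system on a fundamental Cartan subalgebra. Let $\Lambda$ be the highest weight of $\tau$, and write $x^\pm=\frac12(x\pm\theta x)$.

**Lemma 2.1.** *If $\Lambda^-\neq0$, then $\tau$ is $|\Lambda^-|^2$-strongly acyclic.*

*Proof.* Passing to the dual of $\tau$ does not change $|\Lambda^-|$. The Dirac inequality, as used in the proof of [BV, Lemma 4.1], gives
$$\tau(\Omega)-\pi(\Omega)\ge|\Lambda+\rho|^2-|y^+|^2,$$
where $y$ is the sum of a weight of $\tau$ and a Weyl conjugate of $\rho$. Thus $y$ lies in the convex hull of the Weyl orbit of $x=\Lambda+\rho$. Both $x$ and $\theta x$ are dominant, so
$$2|(wx)^+|^2=|x|^2+\langle wx,\theta wx\rangle\le2|x^+|^2.$$
Hence $|y^+|\le|x^+|$. Finally $x^-=\Lambda^-$. ∎

### 2.3. Wave kernels and analytic torsion

For $R\geq1$, let $\mathcal D_R$ be the space of even smooth real functions supported in $[-R,R]$. For $\varphi\in\mathcal D_R$ put
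$$\hat\varphi(\xi)=\int\varphi(s)\cos(s\xi)\,ds,\qquad\|\varphi\|=\sup_{\xi\in\mathbb R}(1+|\xi|)^{n_0}|\hat\varphi(\xi)|,$$
with $n_0$ large and fixed. Let $h^p_\varphi$ be the trace of the convolution kernel of $\hat\varphi(\sqrt{\Delta_p-\lambda})$, and set
$$k_\varphi=\sum_p(-1)^pp\,h^p_\varphi .$$

By finite propagation speed, these functions are supported in $B(R)$. Moreover
$$|h^p_\varphi|\ll\|\varphi\|\,\Xi,\tag{2.2}$$
and the same holds for derivatives up to any prescribed order if $n_0$ is large. To see this, write the operator as $ASA$, with $A=(1+\Delta_p)^{-n_0/4}$ and $\|S\|\ll\|\varphi\|$. The kernel of $A$ and its relevant derivatives are square integrable. So $h^p_\varphi$ and its derivatives are finite sums of matrix coefficients of the regular representation at vectors of fixed $K$-types, and [CHH] gives (2.2).

Let $J$ be the geometric side of Arthur's trace formula, normalized so that $G(\mathbb Q)\backslash G(\mathbb A)^1$ has volume one. Write $J_N(\varphi)=J(k_\varphi\otimes1_{K(N)})$. The heat operator corresponds to
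$$\varphi_t(s)=(4\pi t)^{-1/2}e^{-\lambda t-s^2/4t}.$$
Put $\mathcal M[g]=\operatorname{FP}_{s=0}\frac1{s\Gamma(s)}\int_0^\infty g(t)t^{s-1}dt$. The definitions of the two torsions then read
$$2E(N)=\mathcal M[J_N(\varphi_t)]-\mathcal M[k_{\varphi_t}(1)].\tag{2.3}$$
The Mellin transform continues meromorphically by [MM2, Theorems 1.1 and 1.2].

Choose an even partition of unity $1=\sum_{j\ge0}\eta_j$ with uniformly bounded derivatives. We require that $\eta_j$ be supported where $j-1\le|s|\le j+1$ and that $\eta_0=1$ near $0$. For $j\ge1$ set
$$\psi_j(s)=\eta_j(s)\int_0^\infty\varphi_t(s)\frac{dt}t=\eta_j(s)\frac{e^{-\sqrt\lambda|s|}}{|s|}.$$
Then $\psi_j\in\mathcal D_{j+1}$ and $\|\psi_j\|\ll e^{-\sqrt\lambda j}$. For a linear form $c$ on $\bigcup_R\mathcal D_R$ define, when it makes sense,
$$\mathcal T(c)=\mathcal M[c(\eta_0\varphi_t)]+\sum_{j\ge1}c(\psi_j).$$

The series $k_{\varphi_t}=\sum_jk_{\eta_j\varphi_t}$ converges in every $L^1$-Sobolev norm. For $j\ge1$ and bounded real $s$ we have $\int_0^\infty\|\eta_j\varphi_t\|t^{s-1}dt\ll j^Ce^{-\sqrt\lambda j}$. Consequently
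$$\mathcal M[c(\varphi_t)]=\mathcal T(c)\tag{2.4}$$
whenever the left side exists, $c(\varphi)$ is Sobolev-continuous in $k_\varphi$, and $|c(\varphi)|\ll R^C\|\varphi\|$ on $\mathcal D_R$.

### 2.4. Constant terms

Let $Q=LU$ be a real parabolic subgroup with $L$ stable under $\theta$. Write $f_Q$ for the normalized constant term of $f$, and $\delta(L)$ for the deficiency of $L(\mathbb R)\cap G(\mathbb R)^1$.

**Lemma 2.2.** *If $\delta(L)\ge2$, then $k_{\varphi,Q}=0$.*

*Proof.* Let $\nu$ be a representation of $K$. The $U$-invariant sections of the associated bundle are the sections of the bundle for $L$ attached to $\nu|_{K\cap L}$. After twisting by $\delta_Q^{1/2}$, the operator $\Omega$ acts on them as $\Omega_L-|\rho_Q|^2$. By uniqueness for the wave equation, $k_{\varphi,Q}$ is, up to normalization of measures, the trace of the kernel of
$$\hat\varphi\Big(\sqrt{\tau(\Omega)+|\rho_Q|^2-\Omega_L-\lambda}\Big)\tag{2.5}$$
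on the virtual bundle attached to $\sum_p(-1)^pp\,\Lambda^p\mathfrak p^*\otimes\tau$, restricted to $K\cap L$. The character of this virtual representation at $k$ is
$$\operatorname{tr}\tau(k)\cdot\frac d{dx}\det(1-xk\mid\mathfrak p)\Big|_{x=1}.\tag{2.6}$$
The centralizer of $k$ in $\mathfrak l\cap\mathfrak g$ is $\theta$-stable and of full rank, so it contains a $\theta$-stable Cartan subalgebra. Hence $\dim\mathfrak p^k\ge\delta(L)\ge2$, and (2.6) vanishes. ∎

The case $Q=G$ proves Theorem 1.2(b).

Now let $G$ be semisimple with $\delta(G)=1$. A *fundamental line* is the split part of a fundamental Cartan subalgebra. A real parabolic subgroup is *fundamental* if its Levi factor is the centralizer of such a line. These are the only proper parabolic subgroups with $\delta(L)\le1$. Therefore
$$k_{\varphi,Q}=0\quad\text{unless }Q=G\text{ or }Q\text{ is fundamental.}\tag{2.7}$$

## 3. The Arthur–Selberg trace formula

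### 3.1. The coarse geometric expansion

Let $G(\mathbb A)^1_{\le T}$ be Arthur's truncated domain. For a conjugation invariant set $\mathcal S\subset G(\mathbb Q)$ put
$$I^T_{\mathcal S}(f)=\int_{G(\mathbb Q)\backslash G(\mathbb A)^1_{\le T}}\sum_{\gamma\in\mathcal S}f(x^{-1}\gamma x)\,dx.$$
For each coarse class $\mathfrak o$ there is a polynomial $J^T_{\mathfrak o}(f)$ in $T$, of degree at most the $\mathbb Q$-rank. Its value at a fixed point $T_0$ is $J_{\mathfrak o}(f)$, and $J=\sum J_{\mathfrak o}$.

Let $d(T)$ be the least value of a simple root at $T$. Finis and Lapid [FL, §5] prove that, for right $K(N)$-invariant $f$ and $d(T)$ larger than a fixed constant,
$$\sum_{\mathfrak o}|I^T_{\mathfrak o}(f)-J^T_{\mathfrak o}(f)|\ll N^C\|f\|_{\rm Sob}(1+\|T\|)^Ce^{-d(T)}.\tag{3.1}$$
Here $\|\cdot\|_{\rm Sob}$ is an $L^1$-Sobolev norm of fixed order.

**Proposition 3.1.** *Let $\varphi\in\mathcal D_R$.*

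*(a) $|J_N(\varphi)|\ll(R+\log N)^C\|\varphi\|$.*

*(b) Let $A>0$, and let $\mathcal S$ be a union of coarse classes. For some $T$ with $\|T\|\ll_AR+\log N$,*
$$\Big|\sum_{\mathfrak o\subset\mathcal S}J_{\mathfrak o}(k_\varphi\otimes1_{K(N)})\Big|\ll_A\|\varphi\|\Big(I^T_{\mathcal S}\big(\Xi1_{B(R)}\otimes1_{K(N)}\big)+N^{-A}\Big).$$

*Proof.* Fix a regular dominant $T_1$. Let $T=T_0+sT_1$ with $s_0\le s\le2s_0$, where $s_0$ is a large multiple of $R+\log N$. The Sobolev norm of the test function is $\ll e^{CR}\|\varphi\|$, so the error in (3.1) is $\ll N^{-A}\|\varphi\|$. The value at $s=0$ of a polynomial of bounded degree is bounded by a constant times its maximum on $[s_0,2s_0]$. Together with (2.2), this gives (b).

For (a), fix an even entire function $\Phi$ of exponential type with $\Phi(\xi)\asymp(1+|\xi|)^{-n_0}$ on $\mathbb R$. One can take the convolution of $(1+\xi^2)^{-n_0/2}$ with a nonzero, even, nonnegative Paley–Wiener function. On $X(N)$ we have the operator inequalities
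$$\pm\hat\varphi\big(\sqrt{\Delta_p-\lambda}\big)\le C\|\varphi\|\,\Phi\big(\sqrt{\Delta_p-\lambda}\big).$$
They pass to the traces of the kernels on the diagonal.

The convolution kernel of $\Phi(\sqrt{\Delta_p-\lambda})$ is continuous and compactly supported. Also $K(N)$ lies in a fixed compact group. So there is a smooth compactly supported $f_0\ge0$, independent of $N$, with
$$|I^T_{G(\mathbb Q)}(k_\varphi\otimes1_{K(N)})|\le\|\varphi\|\,I^T_{G(\mathbb Q)}(f_0)\ll\|\varphi\|(1+\|T\|)^C .$$
The last step is (3.1) for $f_0$. Interpolation as before gives (a). ∎

In particular, (2.4) applies to $J_N$.

### 3.2. The fine geometric expansion

By [A1, A2], $J_{\mathfrak o}(f)$ is a finite linear combination of weighted orbital integrals $J_M(\gamma,f)$. Here $M$ runs over the rational Levi subgroups containing a fixed minimal one, and $\gamma\in M(\mathbb Q)\cap\mathfrak o$. The coefficient of $J_M(1,f)$ is positive. Let $\mathfrak a_M$ be the Lie algebra of the $\mathbb Q$-split centre $A_M$.

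**Lemma 3.2.** *Let $G$ be semisimple with $\delta(G)=1$. Let $\gamma\in M(\mathbb Q)$ have level $N$ and semisimple part $\sigma$. Let $\mathfrak a_\sigma$ be the Lie algebra of the $\mathbb R$-split centre of $M_\sigma$. If $J_M(\gamma,k_\varphi\otimes1_{K(N)})\ne0$, then either $\mathfrak a_\sigma=\mathfrak a_M$, or $\mathfrak a_\sigma=\mathfrak a_M\oplus\mathfrak b$ for a fundamental line $\mathfrak b$.*

*Proof.* Let $M_1$ be the centralizer of $\mathfrak a_\sigma$. After conjugating in $M(\mathbb R)$ we may assume that it is $\theta$-stable. By definition [A3], $J_M(\gamma,\cdot)$ is a limit of linear combinations of the $J_{M'}(z\gamma,\cdot)$, with $M'\supset M$ and $z\in A_M$ small and generic. These are integrals against a weight $v_{M'}$, and the real centralizer of $z\gamma$ lies in $M_1$.

The splitting and descent formulas [A4, §7] write $v_{M'}(x)$ as a combination of real weights $v^Q_{M_1}(x_\infty)$, with coefficients depending on the finite part of $x$. The real parabolic subgroups $Q=LU$ that occur satisfy $L\supset M_1$ and $\mathfrak a_L+\mathfrak a_{M'}=\mathfrak a_\sigma$. Hence also $\mathfrak a_L+\mathfrak a_M=\mathfrak a_\sigma$.

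The weight $v_{M_1}^Q$ is left $U$-invariant, so the corresponding integral factors through $k_{\varphi,Q}$. By (2.7), it vanishes unless $\mathfrak a_L$ is zero or a fundamental line. ∎

## 4. The unipotent contribution

Let $J_N^{\rm unip}(\varphi)$ be the unipotent part of $J_N(\varphi)$. From now on $N$ runs through a fixed residue class modulo $n!$.

**Proposition 4.1.** *There are finitely many linear forms $c_{d,i}$, independent of $N$, such that*
$$J^{\rm unip}_N(\varphi)=k_\varphi(1)+\sum_{d\ge k(G)}\sum_{i\geq0}c_{d,i}(\varphi)\,N^{-d}(\log N)^i.$$
*For $d=k(G)$ only $i\le1$ occurs.*

*Proof.* The map $u\mapsto u^N$ is an equivariant automorphism, defined over $\mathbb Q$, of the unipotent variety. So $I^T_{\rm unip}(f)$ is unchanged if $f$ is replaced by a test function equal to $f(u^N)$ on unipotent elements. By (3.1), the same holds for $J_{\rm unip}$.

Let $u\in G(\mathbb Q_p)$ be unipotent. If $p\nmid N$, then $u^N$ is integral if and only if $u$ is. If $p\mid N$, then $u^N\equiv1\pmod N$ if and only if $\log u$ is integral, because the series $(e^{NX}-1)/N$ and its inverse have $p$-integral coefficients. For $p\ge n$ the two conditions agree. Hence
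$$J^{\rm unip}_N(\varphi)=J_{\rm unip}(k_\varphi^{[N]}\otimes h),$$
where $h\ge0$ depends only on the residue class of $N$, and $h(1)=1$. Here $f^{[s]}$ denotes a test function with $f^{[s]}(\exp X)=f(\exp sX)$ on an invariant neighbourhood of the nilpotent cone.

Since $h$ is fixed, the fine expansion now has fixed coefficients. By the splitting formula it is a fixed linear combination of real weighted orbital integrals of constant terms of $k_\varphi^{[N]}$.

We recall how these scale (compare [A3, §10]). By definition,
$$J_M(u,f)=\lim_{z\to1}\sum_{M'\supset M}r_M^{M'}(u,z)J_{M'}(zu,f).$$
Put
$$d=\dim U+\tfrac12\dim M/M_u,\tag{4.1}$$
where $P=MU$ is a parabolic subgroup with Levi factor $M$. This is half the dimension of the induced class. Since $u^s$ is $M(\mathbb R)$-conjugate to $u$, a change of variables gives
$$J_{M'}(zu,f^{[s]})=s^{-d}\big(1+O(\|\log z\|)\big)J_{M'}(z^su,f).$$
The $(G,M)$-family defining $r_M^{M'}$ is a product of powers of the $|z^\alpha-z^{-\alpha}|$. In the limit, replacing $z$ by $z^s$ multiplies it by a family consisting of powers of $s$. The product formula for $(G,M)$-families and [A3, Corollary 6.3] then give
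$$J_M(u,f^{[s]})=s^{-d}\sum_{M'\supset M}c_M^{M'}(u)\,(\log s)^{\dim\mathfrak a_M^{M'}}J_{M'}(u^{M'},f),\tag{4.2}$$
with constants $c_M^{M'}(u)$. The same holds in each Levi subgroup. Taking a constant term along a unipotent radical $U'$ contributes a factor $s^{-\dim U'}$.

So each pair $(M,u)$ contributes $N^{-d}$ times a polynomial in $\log N$ of degree at most $\dim\mathfrak a_M^G$. The pair $(G,1)$ gives $k_\varphi(1)$, and all other pairs have $d\ge k(G)$. If $\dim\mathfrak a_M^G\ge2$, then $U$ strictly contains the unipotent radical of a maximal parabolic subgroup, so $d>k(G)$. ∎

For a maximal Levi subgroup $M$, formula (4.2) reads
$$J_M(1,f^{[s]})=s^{-\dim U}\big(J_M(1,f)-c_M\log s\cdot f_P(1)\big),\qquad c_M>0.\tag{4.3}$$
To see that $c_M>0$, take $f\ge0$ with $f(1)>0$. The weight $v_M$ is nonnegative and proper on $U(\mathbb R)$, so $J_M(z,f)\to+\infty$ as $z\to1$. The logarithm $r_M^G(1,z)$ must therefore have a positive coefficient.

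The forms $c_{d,i}$ can be recovered from boundedly many levels. Put $q=1+n!$, and let $l$ run over as many consecutive integers, starting from $0$, as there are pairs $(d,i)$. The matrix $(q^{-ld}l^i)$ is an invertible confluent Vandermonde matrix. So, for each $N'\geq3$ in our residue class, $c_{d,i}$ is a linear combination of the $J^{\rm unip}_{N'q^l}$, and
$$|c_{d,i}(\varphi)|\ll N'^{\,d}(\log N')^C\max_l|J^{\rm unip}_{N'q^l}(\varphi)|.\tag{4.4}$$

**Proof of Theorem 1.2(a).** By (2.1), $J_N=J_N^{\rm unip}$ on $\mathcal D_{j+1}$ once $N\ge Ce^{j/\beta}$. In particular $c_{d,i}(\eta_0\varphi_t)$ is a fixed linear combination of functions $J_{N'}(\eta_0\varphi_t)$, so $\mathcal M[c_{d,i}(\eta_0\varphi_t)]$ exists.

Take $N'\asymp e^{j/\beta}$ in (4.4) and apply Proposition 3.1(a). This gives
$$|c_{d,i}(\psi_j)|\ll j^Ce^{(d/\beta-\sqrt\lambda)j}.\tag{4.5}$$

Let $j_0=\lfloor\beta\log N-C\rfloor$. By Proposition 3.1(a), the terms $j>j_0$ of $\mathcal T(J_N)$ contribute $O(N^{-\beta\sqrt\lambda}(\log N)^C)$. Insert Proposition 4.1 in the terms $j\le j_0$.

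If $d<\beta\sqrt\lambda$, then $\mathcal T(c_{d,i})$ converges by (4.5). Completing the sum over $j$ costs an error of the same size, and likewise for the term $k_\varphi(1)$. If $d\ge\beta\sqrt\lambda$, then (4.5) shows that the whole contribution of $c_{d,i}$ lies within that error.

By (2.3) and (2.4), the theorem follows with $P_d(x)=\frac12\sum_i\mathcal T(c_{d,i})x^i$. ∎

## 5. The first coefficients

In this section $G$ is almost $\mathbb Q$-simple with $\delta(G)=1$.

**Proposition 5.1.**

*(a) $c_{d,i}=0$ for $0<d<\kappa$, except possibly for $c_{3,0}$ when $G$ is isogenous to $\mathrm{SL}_4$.*

*(b) $c_{\kappa,i}=0$ for $i\ge2$. If some fundamental parabolic subgroup is defined over $\mathbb Q$, then $\mathcal T(c_{\kappa,1})\ne0$. Otherwise $c_{\kappa,1}=0$.*

*(c) If $F$ has at least three archimedean places, all $c_{d,i}$ vanish.*

The condition in (b) means that $G$ is isogenous to $\mathrm{SL}_3$ or to the special orthogonal group of an isotropic rational form. Quaternary forms account for $\mathrm{SL}_2$ over imaginary quadratic fields. Thus Proposition 5.1 and Theorem 1.2(a) imply Theorem 1.2(c).

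### 5.1. Real orbital integrals

Let $Q=LU$ be fundamental, and write $L(\mathbb R)=L^1\times\exp(\mathbb RH_0)$ with $|H_0|=1$. Then $\dim U=2$ in types $A_1$ and $A_2$, and $\dim U=2m-2$ in type $D_m$.

By Kostant's theorem, $H^*(\mathfrak u,\tau)$ is a sum of $L^1$-modules $\tau_w$ in degrees $\ell(w)$. The infinitesimal character of $\tau_w$ is the restriction of $w(\Lambda+\rho)$, for a positive system compatible with $Q$. Put $\lambda_w=w(\Lambda+\rho)(H_0)$.

As a module for $K\cap L$ we have $\mathfrak p\cong\mathbb RH_0\oplus(\mathfrak p\cap\mathfrak l^1)\oplus\mathfrak u$. So (2.6) equals
$$-\det(1-k\mid\mathfrak p\cap\mathfrak l^1)\sum_w(-1)^{\ell(w)}\operatorname{tr}\tau_w(k).$$
On the summand indexed by $w$, the operator under the root in (2.5) is $\Delta(\tau_w)-\partial_s^2+\lambda_w^2-\lambda$. Here $\Delta(\tau_w)$ is the de Rham Laplacian for $L^1$, and $s$ is the coordinate along $H_0$.

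The group $L^1$ has a compact Cartan subgroup. For a Paley–Wiener function $\Psi$, consider the supertrace of the kernel of $\Psi(\Delta(\tau_w))$. Its value at $1$ is a nonzero constant times $\Psi(0)\dim\tau_w$. Its orbital integral at a regular elliptic element $x$ is $\Psi(0)\operatorname{tr}\tau_w(x)$. These are the Gauss–Bonnet and Lefschetz formulas. See [Bi, §7.8] for the heat kernel; the McKean–Singer argument shows that only $\Psi(0)$ matters.

Define the smooth even functions
$$g_w(s)=\frac1{2\pi}\int_{\mathbb R}\hat\varphi\Big(\sqrt{\xi^2+\lambda_w^2-\lambda}\Big)e^{i\xi s}\,d\xi .$$
Write $f_G$ for the regular semisimple orbital integral of $f$, normalized by $|D|^{1/2}$. Up to nonzero constant factors, we obtain
$$k_{\varphi,Q}(1)=\sum_w(-1)^{\ell(w)}\dim\tau_w\;g_w(0),\tag{5.1}$$
$$(k_\varphi)_G(x\exp sH_0)=|D^L(x)|^{1/2}\sum_w(-1)^{\ell(w)}\operatorname{tr}\tau_w(x)\,g_w(s).\tag{5.2}$$
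By (2.7), $(k_\varphi)_G$ vanishes on Cartan subgroups that are not fundamental.

In type $D_m$ write $\Lambda+\rho=(l_1,\dots,l_m)$, with $l_1>\dots>l_{m-1}>|l_m|>0$. The elements $w$ come in pairs, with $\lambda_w=\pm l_i$ and $(-1)^{\ell(w)}=(-1)^{i-1}$. The infinitesimal characters of the two $\tau_w$ are obtained by deleting $l_i$, and differ by one sign change. The sum of their characters is therefore invariant under all sign changes. So, if $F=\mathbb Q$, the sum in (5.2) is an even function on the Cartan subalgebra.

We use the following theorem of Bouaziz [Bo]; see also [A5, §1]. On a real reductive group, an invariant distribution supported on the unipotent variety is a finite sum of forms
$$f\longmapsto\lim_{Z\to0}\partial(p)f_G(\exp Z).\tag{5.3}$$
Here $Z$ stays in a component of the regular set of a Cartan subalgebra, and $\partial(p)$ has constant coefficients. In particular such distributions are tempered [HC].

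**Lemma 5.2.** *Let $\mu$ be the invariant measure on a real unipotent class of dimension $2d$. Then $\mu(k_\varphi)=0$ if $d>\dim U$. The same holds if $F=\mathbb Q$, the type is $D_m$, and $d=2m-3$.*

*Proof.* Let $n_G$ and $n_L=n_G-\dim U$ be the numbers of positive roots of $G$ and $L$. Transfer (5.3) to the Lie algebra and compare the effect of dilations. This shows that, for $\mu$, each $p$ may be taken homogeneous of degree $n_G-d$.

On each component, the Taylor series of (5.2) starts in degree at least $n_L$. This proves the first claim. In the second case all its terms have degree congruent to $n_L$ modulo $2$, whereas $n_G-d=n_L+1$. ∎

### 5.2. Proof of Proposition 5.1

Put $n_F=[F:\mathbb Q]$. The unipotent radical of a proper rational parabolic subgroup has dimension at least $\kappa$, with one exception. The exception is dimension $3$, for split $H$ of type $D_3$; in that case $\delta(G)=1$ forces $F=\mathbb Q$.

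(a) A pair $(G,u)$ with $0<d<\kappa$ exists only in type $D_m$, where $d=(2m-3)n_F$. Its contribution vanishes by Lemma 5.2: use the second claim if $n_F=1$, and the first otherwise. The only remaining pairs are the $(M,1)$ with $M$ the exceptional Levi subgroup. They produce no logarithm, by (4.3) and (2.7).

(b) By (4.1), a pair with $d=\kappa$ has $M=G$, or else $M$ is maximal and $u=1$. So no higher power of $\log N$ occurs. By (4.3), $-c_{\kappa,1}(\varphi)$ is a sum of positive multiples of $h_P(1)k_{\varphi,P}(1)$, and $h_P(1)>0$. By (2.7) only fundamental $P$ contribute, and these all give positive multiples of the same number (5.1).

Suppose that there is such a $P$. By (2.2), $|k_{\varphi,P}(1)|\ll R^C\|\varphi\|$ on $\mathcal D_R$, so (2.4) applies. For $\varphi=\varphi_t$ we have $g_w(0)=(4\pi t)^{-1/2}e^{-t\lambda_w^2}$, and $\mathcal M[g_w(0)]=-|\lambda_w|$. It remains to show that
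$$\sum_w(-1)^{\ell(w)}\dim\tau_w\,|\lambda_w|\ne0 .$$

In type $D_m$, including $D_2$ for $\mathfrak{sl}_2(\mathbb C)$, Weyl's dimension formula makes this sum a nonzero multiple of
$$\sum_{i=1}^m\frac{|l_i|}{\prod_{j\ne i}(l_i^2-l_j^2)} .$$
This is a divided difference of $\sqrt x$. It is nonzero because no derivative of $\sqrt x$ vanishes on $(0,\infty)$.

In type $A_2$ write $\Lambda+\rho=(x_1,x_2,x_3)$, with $x_1>x_2>x_3$ and $\sum x_i=0$. The sum is a nonzero multiple of the second divided difference of $|x|$ at these points. This is positive, since $|x|$ is convex and $x_1>0>x_3$.

(c) Apply the fine expansion to $J_N^{\rm unip}(\varphi)$ itself. For $M\neq G$ and $\sigma=1$ we have $\dim\mathfrak a_\sigma\ge3\dim\mathfrak a_M$, so these terms vanish by Lemma 3.2. For $M=G$ and $u\ne1$ we have $d>\dim U$, since $n_F\ge3$, and Lemma 5.2 applies. Hence $J_N^{\rm unip}(\varphi)=k_\varphi(1)$. ∎

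## 6. Bounds on local orbital integrals

In Sections 6–8 the group $G$ is as in Theorem 1.1. Let $O$ be the geometric conjugacy class of a rational element of level $N$, and assume that $O$ meets $B(R)$. All estimates will be uniform in $O$.

### 6.1. Coordinates on a conjugacy class

For $x\in O$, the Killing form gives a nondegenerate bilinear form $\langle(1-\operatorname{Ad}x)Y,Z\rangle$ on $T_xO=\mathfrak g/\mathfrak g_x$. The square root of the absolute value of its determinant is an invariant measure on $O(\mathbb R)$ and on each $O(\mathbb Q_p)$. We denote these measures by $\mu_\infty$ and $\mu_p$.

Fix a sufficiently large Galois number field $E_0$ splitting $G$, together with a split maximal torus. The class $O$ contains an element $\sigma u_0$, where $\sigma$ lies in that torus and $u_0$ is unipotent in $L=G_\sigma$. We may take $(L,u_0)$ from a fixed finite list defined over $E_0$. The field $E=E_0(\sigma)$ has bounded degree.

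Let $LU$ be a parabolic subgroup, and let $\mathfrak l=\bigoplus\mathfrak l_i$ be the Jacobson–Morozov grading for $u_0$. Let $P$ and $V$ be the connected groups with Lie algebras $\mathfrak l_{\ge0}\oplus\mathfrak u$ and $\mathfrak l_{\ge2}\oplus\mathfrak u$. The centralizer of $\sigma u_0$ lies in $P$. Its $P$-orbit is $\sigma V^\circ$, where $V^\circ\subset V$ is open and independent of $\sigma$. Thus $O\cong G\times^P\sigma V^\circ$ over $E$.

Cover $G/P$ by Weyl translates of the big cell. This gives finitely many charts
$$x=(w\bar n)\,\sigma v\,(w\bar n)^{-1},$$
with $v\in V^\circ$ and $\bar n$ in the unipotent radical opposite to $P$. We use linear coordinates on $\log\bar n$ and $\log v$. They are rational functions on $O$ of bounded degree. At every place of $E$, each point lies in a chart in which $\bar n$ is bounded. Outside a fixed finite set of places, $\bar n$ can be taken integral.

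In these coordinates, at every place,
$$d\mu=\big|c\,\det(\sigma\mid\mathfrak u)\,\omega(v)\big|^{1/2}\,|d\bar n\wedge dv| .\tag{6.1}$$
Here $c\in E_0^\times$ is fixed, and $\omega$ is a fixed homogeneous polynomial of degree $\dim\mathfrak l_1$.

To verify (6.1), invariance allows us to take $\bar n=1$ and $v\in L$. The tangent space then splits into the part belonging to $L$ and $\mathfrak u\oplus\bar{\mathfrak u}$. The first part gives Rao's density $|\omega|^{1/2}$ [Ra]. On the second, the form has determinant $\pm\det(1-\sigma\mid\mathfrak u)\det(1-\sigma^{-1}\mid\mathfrak u)$. Passing to the coordinate $v$ divides this by $\det(1-\sigma^{-1}\mid\mathfrak u)^2$, which leaves $\pm\det(\sigma\mid\mathfrak u)$.

Note also that
$$\dim O=2\dim V+\dim\mathfrak l_1.\tag{6.2}$$

These coordinates are defined only over an extension of the ground field. The next lemma allows us to use them anyway.

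**Lemma 6.1.** *Let $k$ be $\mathbb R$ or $\mathbb Q_p$, and let $k'/k$ have bounded degree. Let $e=\dim O$, and let $z_1,\dots,z_e$ be rational functions of bounded degree on $O$, defined over $k'$. Then, uniformly in $k$,*
$$\int_{\{x\in O(k)\,:\,|z_i(x)|\le r_i\}}|dz_1\wedge\dots\wedge dz_e|\ll r_1\cdots r_e .$$

*Proof.* Choose a basis $(\alpha_j)$ of $k'/k$ which is orthogonal for the absolute value. Write $z_i=\sum_j\alpha_jz_{ij}$ with $z_{ij}$ defined over $k$. On the domain of integration $|z_{ij}|\le r_i/|\alpha_j|$.

Expand the wedge product. By Bézout's theorem, each map $(z_{1j_1},\dots,z_{ej_e})$ has fibres of bounded cardinality on the locus where it is étale. Now change variables in each term. ∎

### 6.2. Non-archimedean orbital integrals

The eigenvalues of $\sigma$ are algebraic units whose conjugates are all at most $e^{CR}$. So there is a positive integer $D_O\ll Ne^{CR}$ divisible by each of the following:

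- $N$ and the primes ramified in $E$;
- the numbers $\alpha(\sigma)-1$, for the roots $\alpha$ of $\mathfrak u$;
- all primes below a large fixed bound.

Choose a place of $E$ above each $p\nmid D_O$. Call $x\in O(\mathbb Q_p)\cap G(\mathbb Z_p)$ *good* if it is conjugate to $\sigma u_0$ under $G(\mathbb Z_p^{\rm ur})$, and *bad* otherwise.

Fix nonzero polynomials $\Theta_1,\dots,\Theta_r$ defining $V\setminus V^\circ$. For $p\nmid D_O$, the orbit map $P\to\sigma V^\circ$ is smooth and surjective over $\mathbb Z_p^{\rm ur}$. Therefore
$$x\text{ is good if }\bar n,v\text{ are integral and some }\Theta_i(v)\text{ is a unit.}\tag{6.3}$$

**Lemma 6.2.** *For every $p$ we have $\mu_p(K(N)_p)\ll|N|_p^{\dim O/2}$. For $p\nmid D_O$, the bad elements have measure $\ll1/p$.*

*Proof.* If $x\in K(N)_p$ and $\bar n$ is bounded, then $\sigma v-1$ and $\sigma-1$ are $O(|N|_p)$. So the coordinates of $v$ are $O(|N|_p)$. Since $\det(\sigma\mid\mathfrak u)$ is a unit, the first claim follows from (6.1), (6.2) and Lemma 6.1.

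If $x$ is bad, then $\Theta_1(v)$ is not a unit. Since $p$ is large, some higher partial derivative of $\Theta_1$ is a unit. So there is a partial derivative $z$ of $\Theta_1$, possibly of order zero, such that $z(v)$ is not a unit while some $\partial z/\partial v_i$ is a unit at $v$. As $E$ is unramified at $p$, we have $|z(v)|\le1/p$. Replace the coordinate $v_i$ by $z$ and apply Lemma 6.1. There are boundedly many choices of $z$ and $i$. ∎

### 6.3. Archimedean orbital integrals

**Lemma 6.3.** $\mu_\infty(\Xi1_{B(R)})\ll (1+R)^C$.

*Proof.* Let $\pi$ be the representation of $G(\mathbb C)$ with highest weight $2\rho$, and put $\xi(g)=\|\pi(g)\|^{-1/2}$. Harish-Chandra's inequalities give $\Xi\ll (1+R)^C\xi$ on $B(R)$, and $\xi^2\ll\Xi_{G(\mathbb C)}$.

We first note the complex estimate
$$\int_{v\in V(\mathbb C),\ \|v\|\le e^{CR}}\xi(\sigma v)^2\,|\det(\sigma\mid\mathfrak u)\,\omega(v)|\,|dv|^2\ll (1+R)^{C'}.\tag{6.4}$$
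Indeed, the integral over $U(\mathbb C)$ is a normalized constant term. By [HC] it is bounded by a power of $1+R$ times $\Xi_{L(\mathbb C)}$, and this function is invariant under the central element $\sigma$. What remains is Rao's formula for the orbital integral of $u_0$ in $L(\mathbb C)$, which is tempered by (5.3).

By resolution of singularities, choose a smooth projective birational model of $V$ dominating its projective closure. We require that the following have normal crossings jointly: the exceptional divisor, the pull-back of the hyperplane at infinity, and the divisors of $dv$, of $\omega$, and of the nonzero matrix entries of $\pi(v)$ in a weight basis. Cover the model by finitely many polydiscs, with rational coordinates $z_i$, on which all of these are monomials times units. None of this depends on $\sigma$, which only rescales the rows of $\pi(v)$.

Cut each polydisc into boxes $|z_i|\asymp2^{-\nu_i}$, with $\nu_i\ge0$. Only boxes meeting $\{\|v\|\le e^{CR}\}$ matter. On each box
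$$\xi(\sigma v)\,|\det(\sigma\mid\mathfrak u)\,\omega(v)|^{1/2}|dv|\asymp m_\nu\Big|\bigwedge_i\frac{dz_i}{z_i}\Big|$$
for some number $m_\nu$. By (6.1) and Lemma 6.1, the box contributes $\ll m_\nu$ to $\mu_\infty(\xi1_{B(R)})$. It contributes $\asymp m_\nu^2$ to (6.4). Hence $m_\nu\ll (1+R)^C$.

If $z_i=0$ lies over the hyperplane at infinity, then $\nu_i\ll R$. Otherwise $dv$ is regular along $z_i=0$. So we also have $m_\nu\ll e^{CR}2^{-\sum\nu_i}$. Summing the smaller of the two bounds over $\nu$ proves the lemma. ∎

## 7. The contribution of one conjugacy class

**Proposition 7.1.** *Let $f=\Xi1_{B(R)}\otimes1_{K(N)}$ and $\mathcal H=Ne^{R+\|T\|}$. For every geometric conjugacy class $O$ of level $N$,*
$$I^T_{O(\mathbb Q)}(f)\ll\mathcal H^\varepsilon N^{-\dim O/2}.$$

We need three standard facts about a connected linear group $I$ over $\mathbb Q$.

- The orders of the local sets $H^1(\mathbb Q_v,I)$ and of $\ker^1(\mathbb Q,I)$ are bounded in terms of $\dim I$ [Sa].
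- The Tamagawa number of $I$ equals $|\operatorname{Pic}I|/|\ker^1(\mathbb Q,I)|$ [Sa, Ko], and is bounded in terms of $\dim I$.
- Let $L(s)$ be the Artin $L$-function of the character group of $I$. Its leading coefficient $L^*(1)$ at $s=1$ is bounded by an arbitrarily small power of the discriminant of the splitting field. This follows from Artin induction and the Brauer–Siegel theorem.

*Proof. Step 1: the bad primes.* By reduction theory, $G(\mathbb A)_{\le T}\subset G(\mathbb Q)\Omega_T$, where $\Omega_T$ is the product of $B(C(1+\|T\|))$ and a fixed compact subset of $G(\mathbb A_f)$. If $x\in\Omega_T$ and $f(x^{-1}\gamma x)\ne0$, then $\gamma$ has height $\ll\mathcal H^C$. The same is then true of its coordinates $\bar n,v$ and of some nonzero $\Theta_i(v)$. By (6.3), the product $\mathfrak q$ of the primes $p\nmid D_O$ at which $\gamma$ is bad is $\ll\mathcal H^C$.

For a squarefree $\mathfrak q$ prime to $D_O$, let $f_{\mathfrak q}$ be the restriction of $f$ to the elements which are bad exactly at the primes dividing $\mathfrak q$. Since $\sum_{\mathfrak q\ll\mathcal H^C}1/\mathfrak q\ll\log\mathcal H$, it suffices to prove
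$$I^T_{O(\mathbb Q)}(f_{\mathfrak q})\ll\mathcal H^\varepsilon N^{-\dim O/2}\mathfrak q^{-1}.\tag{7.1}$$

Let $S$ consist of $\infty$ and the primes dividing $\mathfrak qD_O$. Then $C^{|S|}\ll\mathcal H^\varepsilon$. Each rational class contributing to (7.1) has a representative $\gamma$ which is good at every $p\notin S$. At such $p$ its centralizer has a smooth model over $\mathbb Z_p$, which is an unramified form of a fixed model of $L_{u_0}$.

*Step 2: at most $C^{|S|}$ rational classes contribute.* Fix one representative $\gamma$, and let $A=\pi_0(G_\gamma)$. For any other representative $\gamma'$, the components of the transporter from $\gamma$ to $\gamma'$ form an $A$-torsor unramified outside $S$.

Suppose that $\gamma'$ and $\gamma''$ give isomorphic torsors. Then their transporter has a component defined over $\mathbb Q$. This component is a torsor under $G^0_{\gamma'}$, and it is trivial at every $p\notin S$ by Lang's theorem. So each $A$-torsor arises from at most $C^{|S|}$ classes.

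It remains to count the $A$-torsors. In types $A_1$ and $A_2$, the group $A$ is a quotient of the centre of $G$. In type $D_m$, its quotient by the image of the centre is a subquotient of a power of $\{\pm1\}$. These signs are the determinants on the multiplicity spaces of the odd Jordan blocks with eigenvalue $1$, and they are defined over $E_0$.

So $A$ is an $\ell$-group, with $\ell=2$ or $3$, on which $\operatorname{Gal}(\overline{\mathbb Q}/E_0)$ acts through an $\ell$-group. Each of our torsors therefore splits over a Galois $\ell$-extension of $E_0$ of bounded degree which is unramified outside $S$. By class field theory, the Galois group of the maximal pro-$\ell$ extension of $E_0$ unramified outside $S$ has $O(|S|)$ generators. Hence there are at most $C^{|S|}$ such extensions, and at most $C^{|S|}$ torsors.

*Step 3: the truncated volume of the centralizer.* Put $I=G_\gamma^0$. The class of $\gamma$ contributes at most
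$$\int_{I(\mathbb A)\backslash G(\mathbb A)}f_{\mathfrak q}(y^{-1}\gamma y)\,\operatorname{vol}\{h\in I(\mathbb Q)\backslash I(\mathbb A):hy\in G(\mathbb A)_{\le T}\}\,dy.\tag{7.2}$$
We claim that, for the Tamagawa measure, this volume is $\ll(\log\mathcal H)^C$ whenever $f(y^{-1}\gamma y)\ne0$.

Suppose that $h_iy=\delta_ix_i$ for $i=1,2$, with $\delta_i\in G(\mathbb Q)$ and $x_i\in\Omega_T$. The elements $\gamma_i=\delta_i^{-1}\gamma\delta_i$ have height $\ll\mathcal H^C$. The variety $\delta_2^{-1}I\delta_1$ is a component of their transporter. Transporters are the fibres of a fixed morphism. So, by elimination theory, this component contains a point $g$ of bounded degree and height $\ll\mathcal H^C$. Now
$$h_2h_1^{-1}=(\delta_2g\delta_1^{-1})\cdot\delta_1(g^{-1}x_2x_1^{-1})\delta_1^{-1}.$$

Let $\chi$ be the determinant of $I$ on a $\mathbb Q$-irreducible subquotient of $\mathbb Q^n$. The first factor is an algebraic point of $I$, so it contributes nothing to $|\chi|$ by the product formula. The second is conjugate to an adelic matrix of height $\ll\mathcal H^C$. Hence $\big|\log|\chi(h_2h_1^{-1})|\big|\ll\log\mathcal H$. These $\chi$ generate a subgroup of finite index in the group of rational characters of $I$. The claim follows from the bound on Tamagawa numbers.

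*Step 4: the Euler product.* Give $I(\mathbb Q_v)$ the measure for which a fixed gauge form on $G$ induces $\mu_v$ on the quotient. These local measures come from the square root of a rational tensor. By the product formula, they define the Tamagawa measure once the factors $L_p(1)$ and $L^*(1)^{-1}$ are inserted.

Let $p\notin S$. If $y^{-1}\gamma y$ is good, then $Iy$ extends to an $I$-torsor over $\mathbb Z_p$. So $y\in I(\mathbb Q_p)G(\mathbb Z_p)$ by Lang's theorem. The form defining $\mu_p$ is unimodular at $\gamma$. The local integral is therefore
$$\frac{p^{-\dim G}|G(\mathbb F_p)|}{p^{-\dim I}|I(\mathbb F_p)|}=L_p(1)\big(1+O(p^{-2})\big).$$

For $v\in S$, the local integral is at most $|A|\,\mu_v(f_{\mathfrak q,v})$. The splitting field of the character group has bounded degree and is unramified outside $S$, so $L^*(1)\ll\mathcal H^\varepsilon$. Thus (7.2) is
$$\ll\mathcal H^\varepsilon\prod_{v\in S}\mu_v(f_{\mathfrak q,v}).$$
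Lemmas 6.2 and 6.3, together with Step 2, now give (7.1). ∎

## 8. Proof of the approximation theorem

Put $\mathbf N=N^{[F:\mathbb Q]}$. The special orthogonal group of a quaternary form is treated here as a group of type $D_2$ over $F=\mathbb Q$. This does not change $\kappa$.

The product $\sqrt\lambda\,|a(\sigma)|$ does not depend on the scaling of the metric, so we compute it with roots of squared length $2$. By Lemma 2.1, every $\tau$ in Theorem 1.1 is $\lambda$-strongly acyclic with
$$\lambda=\tfrac14\ \ (A_1),\qquad\lambda=\tfrac16\ \ (A_2),\qquad\lambda=1\ \ (D_m).$$
This is the only place where half-spin type is excluded. We fix these values and put $Y_\sigma=e^{\sqrt\lambda|a(\sigma)|}$.

### 8.1. Counting the relevant classes

Call a semisimple element $\sigma\ne1$ of level $N$ *relevant* if it lies in a rational Levi subgroup $M$ for which the conclusion of Lemma 3.2 holds. Put $d_\sigma=\frac12\dim G/G_\sigma$.

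**Proposition 8.1.** *Let $1\le Y\ll N^{\kappa+1/3}$. Summing over the geometric classes of relevant elements with $Y_\sigma\le Y$, we have*
$$\sum_\sigma N^{-d_\sigma}\ll Y\,N^{-\kappa-1/3+\varepsilon}.$$

*Proof.* We use two remarks repeatedly.

First, consider the integers of a fixed number field $F'$ which lie in a given residue class modulo $N^i$ and in a box of volume $X$. Their number is $\ll1+X/N^{i[F':\mathbb Q]}$, because the difference of two of them has norm at least $N^{i[F':\mathbb Q]}$.

Second, the eigenvalues of $\sigma$ in the standard representation, and their conjugates, are at most $Y_\sigma^2$. So $Y_\sigma\gg N$, by the argument for (2.1). By Dirichlet's theorem, a fixed torus contains $O(N^\varepsilon)$ of our elements. Those among them with $d_\sigma\ge\kappa$ therefore contribute $\ll YN^{-\kappa-1+\varepsilon}$, which is acceptable.

Let $v_1$ be the place of $F$ at which the deficiency is one.

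**Case I: $a(\sigma)$ spans a fundamental line.** The eigenvalues then have absolute value one at every archimedean place other than $v_1$.

*Type $A_1$.* The number $\operatorname{tr}\sigma-2$ is a nonzero multiple of $N^2$, and is $O(Y)$ at the complex place $v_1$. So there are $\ll Y^2\mathbf N^{-2}$ classes. They contribute $\ll Y^2\mathbf N^{-3}\ll Y\mathbf N^{-5/3}$.

*Type $A_2$.* A non-regular $\sigma$ has eigenvalues $z,z,z^{-2}$, with $z$ a unit in a fixed field, and $d_\sigma=\kappa$. The second remark applies to these.

For regular $\sigma$ put $t_\pm=\operatorname{tr}\sigma\pm\operatorname{tr}\sigma^{-1}$. Then $t_+\in6+N^2\mathcal O_F$. The number $t_-=\det(\sigma-1)$ is divisible by $N^3$ and lies in a fixed $F$-line. At $v_1$, one of $\operatorname{tr}\sigma^{\pm1}$ is $O(Y^2)$ and the other is $O(Y)$. Since $Y\ll\mathbf N^{7/3}$, the contribution is
$$\ll(1+Y^2\mathbf N^{-3})(1+Y\mathbf N^{-2})\,\mathbf N^{-3}\ll Y\mathbf N^{-3}.$$

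*Type $D_m$, not trialitarian.* Let $z_i^{\pm1}$ be the eigenvalues in the standard representation, and put $t_i=z_i+z_i^{-1}-2$. The $t_i$ are the roots of a polynomial over $\mathcal O_F$. Over all archimedean places together, just one of them lies outside $[-4,0]$, and it is $O(Y)$. By Kronecker's theorem the polynomial is $t^{m-j}g(t)$, with $g$ irreducible of degree $j\ge1$ and $g(0)\ne0$. Hence
$$N^{d_\sigma}=\prod_{i=1}^j\mathbf N^{2m-2i}.$$

The $i$-th coefficient of $g$ is divisible by $N^{2i}$. It is $O(Y)$ at $v_1$ and bounded elsewhere. Since $g(0)\ne0$, we have $Y\gg\mathbf N^{2j}$. So there are $\ll\prod_{i\le j}Y\mathbf N^{-2i}$ classes for each $j$. The contribution is
$$\ll\sum_{j=1}^m(Y\mathbf N^{-2m})^j\ll Y\mathbf N^{-2m}.$$

*Trialitarian $D_4$.* Let $F_3/F$ be the associated cubic extension. The root system of the centralizer is stable under triality up to conjugacy. So it is empty, or of type $A_1$, $A_2$ or $3A_1$. Accordingly $N^{d_\sigma}$ is $\mathbf N^{12}$, $\mathbf N^{11}$, $\mathbf N^9$ or $\mathbf N^9$. A system of type $3A_1$ is not orthogonal to a fundamental line, so it does not occur in Case I.

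The class is determined by its $8$-dimensional character, which lies in $8+N^2\mathcal O_{F_3}$, and its adjoint character, which lies in $28+N^2\mathcal O_F$. Above $v_1$, the three conjugates of the first are $O(Y)$, $O(Y^{1/2})$ and $O(Y^{1/2})$, while the second is $O(Y)$. Since $Y\ll\mathbf N^{19/3}$, the first two types contribute
$$\ll(1+Y^2\mathbf N^{-6})(1+Y\mathbf N^{-2})\,\mathbf N^{-11}\ll Y\mathbf N^{-19/3}.$$

For type $A_2$, the eigenvalues in one $8$-dimensional representation are $z^{\pm1}$ and, three times each, $y^{\pm1}$. Then $y+y^{-1}\in\mathcal O_{F_3}$. Its other conjugates over $F$ are obtained by replacing $y$ with $(zy^{\pm1})^{1/2}$. So this number determines the class up to bounded ambiguity, and it lies in a box of volume $O(Y)$. The contribution is $\ll Y\mathbf N^{-9}$.

**Case II: the remaining classes.** Rational characters of $M$ are trivial on $\sigma$, so $a(\sigma)\perp\mathfrak a_M$. Also $a(\sigma)\ne0$. Hence $\mathfrak a_\sigma=\mathfrak a_M\oplus\mathfrak b$, and $a(\sigma)$ spans the orthogonal complement of $\mathfrak a_M$ in $\mathfrak a_\sigma$. Since we are not in Case I, $\mathfrak b$ is not orthogonal to $\mathfrak a_M$. In particular $M\ne G$.

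The complement of $\mathfrak a_M$ in $\mathfrak a_\sigma$ is the direct sum of its intersections with the centre and the $\mathbb Q$-simple factors of $M$. It is one-dimensional. So, by Kronecker's theorem, $\sigma$ lies in the connected centre or in a single $\mathbb Q$-simple factor of $M$.

Suppose that $F$ has more than one archimedean place. The space $\mathfrak a_\sigma$ contains a copy of $\mathfrak a_M$ at each of them. So there are exactly two places, $\dim\mathfrak a_M=1$, and $M_{v_1}$ is the centralizer of $\mathfrak b$. Then $\sigma$ is central in $M$ and $d_\sigma=\kappa$, and the second remark applies.

If $F$ is imaginary quadratic, the real rank is one and Case II is empty. So we may assume $F=\mathbb Q$.

*Type $A_2$.* For a unitary group, the complement of $\mathfrak a_M$ is itself a fundamental line. So $G=\mathrm{SL}_3$ and $\sigma\in\mathrm{SL}_2$. Its trace lies in $2+N^2\mathbb Z$ and is $O(Y^{\sqrt3})$. The contribution is $\ll(1+Y^{\sqrt3}N^{-2})N^{-3}\ll YN^{-3}$.

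*Type $D_m$, not trialitarian.* The line $\mathfrak b$ is a coordinate line in a block $\mathrm{GL}_j(\mathbb R)$ of $M$. On this block, the characteristic polynomial of $\sigma$ has exactly two distinct irreducible real factors. One of them is linear and simple, and its root is an irrational unit. The conjugates of that root are simple as well, so $j\le3$.

For $j=2$ there are $O(Y^{1/\sqrt2})$ classes, with $d_\sigma=4m-7$. For $j=3$ the absolute values of the eigenvalues are $(e^{2r},e^{-r},e^{-r})^{\pm1}$, with $e^{\sqrt6r}\le Y$. So there are $O(Y^{3/\sqrt6})=O(Y^{5/4})$ classes, with $d_\sigma=6m-12$. Both contributions are acceptable, because for $m\ge3$
$$4m-7\ge2m-1\qquad\text{and}\qquad 6m-12\ge\tfrac54\big(2m-2+\tfrac13\big).$$

*Trialitarian $D_4$.* Here $d_\sigma\ge9$, and elements central in $M$ are covered by the second remark. Otherwise $\sigma$ lies in the derived group of $M$, which has type $A_1$ over $\mathbb Q$ or over $F_3$. Its trace is bounded at all archimedean places but one, and lies in a box of volume $O(Y)$. The contribution is $\ll YN^{-9}$. ∎

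### 8.2. Proof of Theorem 1.1

Apply Propositions 3.1(b) and 7.1 to the finitely many unipotent geometric classes. For $\varphi\in\mathcal D_R$ this gives
$$|J^{\rm unip}_N(\varphi)|\ll N^\varepsilon e^{\varepsilon R}\|\varphi\|.\tag{8.1}$$
By (4.4) with a fixed $N'$, we get $|c_{d,i}(\psi_j)|\ll e^{(\varepsilon-\sqrt\lambda)j}$. So every $\mathcal T(c_{d,i})$ converges.

Define $j_1$ by $e^{\sqrt\lambda j_1}=N^{\kappa+1/3}$. By Proposition 3.1(a) and (8.1),
$$\sum_{j>j_1}\big(|J_N(\psi_j)|+|J_N^{\rm unip}(\psi_j)|\big)\ll N^{-\kappa-1/3+\varepsilon}.$$

Now let $1\le j\le j_1$. By Lemma 3.2, the difference $J_N(\psi_j)-J_N^{\rm unip}(\psi_j)$ is a sum over the coarse classes of relevant $\sigma$ with $|a(\sigma)|\le j+1$. Each geometric class of such $\sigma$ is the semisimple part of boundedly many geometric classes $O$, and these have $\dim O\ge2d_\sigma$. Propositions 3.1(b), 7.1 and 8.1, with $Y=e^{\sqrt\lambda(j+1)}$, give
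$$|J_N(\psi_j)-J_N^{\rm unip}(\psi_j)|\ll e^{-\sqrt\lambda j}\,Y\,N^{-\kappa-1/3+\varepsilon}\ll N^{-\kappa-1/3+\varepsilon}.$$

For large $N$, the terms with $j=0$ agree by (2.1). Summing over $j$ and using (2.3), (2.4) and Proposition 4.1, we obtain
$$E(N)=\frac12\sum_{d,i}\mathcal T(c_{d,i})\,N^{-d}(\log N)^i+O\big(N^{-\kappa-1/3+\varepsilon}\big).$$
The exponents $d$ are integers, so the terms with $d>\kappa$ fall within the error. Proposition 5.1 describes the terms with $d\le\kappa$. The coefficients depend only on $N$ modulo $n!$. This proves the theorem. ∎

## 9. Congruence subgroups of $\mathrm{SL}(2,\mathcal O_F)$

**Proof of Corollary 1.3.** Embed $G=\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_2$ in a general linear group by means of the lattice $\mathcal O_F^2$. Then $X(N)$ is the quotient of the symmetric space by $\Gamma(N)$, and $\delta(G)=r_2$.

Under our assumptions on $F$, Müller and Rochon [MR, Theorem 1.1 and §7] identify analytic torsion with Reidemeister torsion. When the cohomology is finite, this gives $\mathcal R(N)=\log T_{X(N)}(\varrho)$, with the normalizations of [Be2, §10]. The right side is additive over the irreducible constituents of $\varrho$.

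If $r_2>1$, apply Theorem 1.2(b). If $r_2=1$, then $F$ has at least three archimedean places, so all coefficients vanish by Proposition 5.1(c). The first estimate then follows from Theorem 1.1. The last assertion follows from Theorem 1.2, since $\operatorname{vol}X(N)\ll N^{3[F:\mathbb Q]}$. ∎
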